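\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Ik}{{\mathcal I}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Critical regularity for secondary classes]{The critical regularity for secondary classes of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical H\"older exponent for the secondary characteristic classes of foliations of codimension $q\ge 2$.
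All these classes extend, naturally and continuously, to foliations of class $C^{1+\alpha}$ with $\alpha>q/(q+1)$.
For $\alpha<q/(q+1)$ the Godbillon--Vey class has no natural extension, continuous or not.
The extension is a limit over transverse scales, and the obstruction comes from a self-similar foliation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the secondary characteristic classes of foliations whose transverse regularity lies between $C^1$ and $C^2$.
In codimension one the only such class is that of Godbillon and Vey, and Hurder and Katok \cite{HK} extended it to class $C^{1+\alpha}$ for $\alpha>1/2$.
We determine the corresponding exponent in every codimension $q\ge2$.

A smooth foliation of codimension $q$ on a manifold $M$ determines a map $H^*(WO_q)\to H^*(M;\R)$, where $WO_q$ is a finite-dimensional differential algebra.
Its image contains the Pontryagin classes of the normal bundle and the secondary classes, among them the Godbillon--Vey class in degree $2q+1$.
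The definitions are recalled in Section 2, and \cite{Hurder} is a survey.
The construction uses two derivatives of the holonomy.
One derivative is not enough: Tsuboi \cite{Ts1} proved that the classifying space of normally framed $C^1$ foliations is contractible.

This leaves the problem of locating the regularity at which the secondary classes appear.
It is of some importance in dynamics, since invariant foliations of hyperbolic systems often have H\"older continuous derivatives and are seldom $C^2$.
For $q=1$, Tsuboi \cite{Ts2} showed that the Godbillon--Vey invariant is not continuous in the $C^{1+\alpha}$ topology when $\alpha<1/2$, which matches the exponent of \cite{HK}.
For $q\ge2$ we know of no published definition of the secondary classes of a general $C^{1+\alpha}$ foliation with $\alpha<1$, and of no published obstruction above $C^1$.
The remarks that close Section 4 compare our results with earlier work.

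The critical exponent turns out to be $q/(q+1)$.
To see where it comes from, stretch the directions transverse to the leaves by a factor $1/\delta$.
The volume of a fixed cycle then grows at most like $\delta^{-q}$, while the normal bundle acquires a connection with curvature of size $\delta^\alpha$.
The forms of Chern--Weil theory are no longer closed, but the defect contains $q+1$ curvature factors.
So their periods change by $O(\delta^{(q+1)\alpha-q})$ from one dyadic scale to the next.

The harder task is to exclude every extension below this exponent, since an abstract characteristic class satisfies no estimates.
We do this with a foliation that contains a rescaled copy of itself, the rest being a smooth foliation with non-zero Godbillon--Vey number.
The copy is wound many times around a base manifold of dimension $q+1$, like Smale's solenoid.
A torus would be the obvious base, but our smooth example needs a torus with handles, and the handles have to be reproduced at the larger scale.

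Our first main result (Theorem~\ref{th-main} and Corollary~\ref{cor-hoelder}) extends all of $H^*(WO_q)$ to class $C^{1+\alpha}$ for $\alpha>q/(q+1)$, and proves that the extension is continuous.
It also gives an extension for every modulus of continuity which is $o(t^{q/(q+1)})$.
The second (Theorem~\ref{th-sharp}) says that for $q\ge2$ and $\alpha<q/(q+1)$ no characteristic class extends the Godbillon--Vey class.
The full H\"older class with $\alpha$ exactly equal to $q/(q+1)$ is not decided here.

\section{Preliminaries}

Manifolds are $C^\infty$, Hausdorff and second countable, and ``smooth'' means $C^\infty$.
The codimension $q$ is fixed.

\subsection{Foliations.}
A {\em modulus} is a continuous increasing concave function $\om$ on $[0,\infty)$ with $\om(0)=0$.
A foliation $\Fk$ of {\em class $C^{1,\om}$} on $M$ is a maximal family of $C^1$ submersions $f:U\to\R^q$, whose domains cover $M$, such that any two are locally related by $f=\gamma\circ f'$.
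Here $\gamma$ is a local $C^1$ diffeomorphism of $\R^q$ with $|D\gamma(y)-D\gamma(y')|\le {\rm const}\cdot\om(|y-y'|)$.
For $\om(t)=t^\alpha$ we speak of class $C^{1+\alpha}$.

\begin{defi}
A {\em characteristic class} of $C^{1,\om}$ foliations assigns to each $(M,\Fk)$ a class $w(\Fk)\in H^*(M;\R)$, so that $w(\psi^*\Fk)=\psi^*w(\Fk)$ for every $C^1$ map $\psi$ transverse to $\Fk$.
\end{defi}

Fix a Riemannian metric on $M$.
Submersions $f_i,f_j$ of $\Fk$ satisfy $df_i=G_{ij}\,df_j$, where the continuous matrix functions $G_{ij}$ form a cocycle.

\begin{defi}
An {\em atlas with bound $K\ge1$} is a finite family of submersions $f_i:U_i\to\R^q$ of $\Fk$ such that $|df_i|\le K$, $|G_{ij}|\le K$ and
\begin{equation}\label{eq-atlas}
|G_{ij}(x)-G_{ij}(x')|\le K\om(|f_j(x)-f_j(x')|),\qquad x,x'\in U_i\cap U_j.
\end{equation}
\end{defi}

Every compact set is covered by an atlas: take charts so small that any two which meet are related by a single $\gamma$.
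For the same reason, two atlases covering a compact set have refinements, still covering it, whose union is an atlas.

On a closed manifold, we say that $\Fk_n\to\Fk$ {\em boundedly in $C^{1,\om}$} if these foliations have atlases with the same cover $\{U_i\}$ of $M$ and a common bound, such that the $f_i$, $df_i$ and $G_{ij}$ of $\Fk_n$ converge uniformly to those of $\Fk$.

\subsection{Secondary classes.}\label{sec-CW}
We follow \cite{Bott1,BH}. Let
$$
\Ak=\Lambda(h_i:\ i\le q,\ i\ \mbox{odd})\otimes\R[c_1,\ldots,c_q],
$$
with $\deg h_i=2i-1$, $\deg c_i=2i$, $dh_i=c_i$ and $dc_i=0$.
Let $\Ik$ be the ideal generated by the monomials in the $c_i$ of degree greater than $2q$.
Then $WO_q=\Ak/\Ik$.

Consider a smooth real vector bundle $E$ of rank $q$, with a connection $\nabla$ of curvature $\Om$ and a metric $H$.
Let $\nabla^*$ be the adjoint connection and $S=(\nabla^*-\nabla)/2$.
The connection $\nabla+S$ preserves $H$, and $\nabla+\tau S$ has curvature
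$$
\Om_\tau=(1-\tau/2)\,\Om-(\tau/2)\,\Om^*-\tau(2-\tau)\,S\wedge S .
$$
Write $c_i$ also for the coefficient of $t^i$ in $\det(1+t\Om)$ and for its polarization.
The formulas
\begin{equation}\label{eq-CW}
\lam(c_i)=c_i(\Om),\qquad \lam(h_i)=-i\int_0^1c_i(S,\Om_\tau,\ldots,\Om_\tau)\,d\tau
\end{equation}
define a homomorphism $\lam$ of differential algebras from $\Ak$ to smooth forms, which commutes with pull-backs.

Suppose that $E$ is the normal bundle of a smooth foliation and $\nabla$ is a Bott connection, that is, its connection forms in the frames given by the $f_i$ vanish on the leaves.
Then $\lam(\Ik)=0$, and $\lam$ induces the classical characteristic map $H^*(WO_q)\to H^*(M;\R)$.
The image of $h_1c_1^q$ is, up to sign, the Godbillon--Vey class.
If the foliation is defined by a $q$-form $\Theta$ with $d\Theta=\eta\wedge\Theta$, that class is $[\eta\wedge(d\eta)^q]$.

\subsection{Foliated products.}
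Let $B$ be a compact manifold.
Let $A$ be a smooth 1-form on $B$ with values in the vector fields on $\R^q$, all supported in one compact set.
We call $A$ a {\em flat form} if the distribution $\{(v,A(v)(y))\}$ on $B\times\R^q$ is integrable.
It then defines a foliation $\Fk_A$ of $B\times S^q$, where $S^q=\R^q\cup\{\infty\}$.

The $q$-form $\Theta=\bigwedge_l(dy_l-A_l)$ satisfies $d\Theta=\eta\wedge\Theta$ with $\eta=\Div A$.
So if $B$ is closed, oriented and of dimension $q+1$, the Godbillon--Vey number of $\Fk_A$ is
\begin{equation}\label{eq-gv}
\gv(A)=\int_{B\times\R^q}\eta\wedge(d_y\eta)^q,\qquad \eta=\Div A.
\end{equation}
The integrand vanishes on any open set where, in local coordinates on $B$, one of the $q+1$ components of $\eta$ is identically zero.

\subsection{Commutators.}\label{sec-fill}
Let $P_g$ be the compact oriented surface of genus $g$ with one boundary circle.
Let $Q_g$ be $P_g$ with an open disc removed, that is, an annulus with $g$ handles.
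For an open set $U\subset\R^q$, let $\widetilde G(U)$ be the group of smooth compactly supported isotopies of $U$, modulo homotopy with fixed endpoints.

\begin{theorem}[Thurston \cite{Th}, see also \cite{Ban}]\label{th-perfect}
The group $\widetilde G(U)$ is perfect.
\end{theorem}

A flat form on the circle $\R/\Z$ is a time-dependent vector field.
If it is supported in $U$, it defines an element of $\widetilde G(U)$.
When that element is a product of $g$ commutators, the form extends to a flat form on $P_g$ supported in $U$.
Pulling back by maps which collapse a disc or a handle, we may increase $g$ and make the extension vanish on a disc.
The result is a flat form on $Q_g$ which is zero near one boundary circle and equals the given form near the other.
We call it a {\em filling}.

\section{Almost flat connections at a transverse scale}

In this section and the next, $\Fk$ is a foliation of class $C^{1,\om}$ and $(U_i,f_i)$ is an atlas with bound $K$.
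We work on an open set $X$ whose closure is a compact subset of $\bigcup U_i$.
Fix smooth functions $\phi_i$, compactly supported in $U_i$, with $\sum\phi_i^2=1$ on $X$.

For $0<\delta\le1$ put $\eps=\om(\delta)$, and on $U_i$ define
$$
|v|_\delta^2=|v|^2+\delta^{-2}|df_i(v)|^2 .
$$
Different charts give norms which agree within a factor $K$.
We write $|\cdot|_\delta$ also for the operator norm on forms, so that $|\beta|_\delta\le|\beta|$ and $|df_i|_\delta\le\delta$.
Constants in $O(\cdot)$ never depend on $\delta$, and they depend on the submersions $f_i$ only through $K$.
The same applies to the phrase ``for small $\delta$''.

\begin{lemma}\label{lem-vol}
Let $\sigma$ be a smooth chain in $X$ or in $X\times[0,1]$.
If $|\beta|_\delta\le1$, then $|\int_\sigma\beta|\le C\delta^{-q}$, where $C=C(\sigma,K)$.
\end{lemma}

\begin{proof}
At a given point choose an orthonormal basis with all but $q$ vectors in $\ker df_i$.
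The vectors in the kernel have $\delta$-norm $1$, and the others have $\delta$-norm at most $(1+K)/\delta$.
Hence every coefficient of $\beta$ in this basis is at most $((1+K)/\delta)^q$ in absolute value.
\end{proof}

The normal bundle of $\Fk$ is only continuous, so we approximate the bundle together with the connection.

\begin{defi}\label{def-conn}
A {\em $\delta$-connection with constant $L$} is a smooth triple $(E,\nabla,H)$ over $X$ as in Subsection~\ref{sec-CW}, with smooth frames $s_i$ over $U_i\cap X$, such that
$$
|g_{ij}-G_{ij}|\le L\eps,\qquad |\theta_i|_\delta+|\Om_i|_\delta\le L\eps,\qquad |H_i|+|H_i^{-1}|+|dH_i|_\delta\le L.
$$
Here $s_j=s_ig_{ij}$, and $\theta_i,\Om_i,H_i$ are the matrices of the connection, the curvature and the metric in the frame $s_i$.
\end{defi}

A $(\delta/2)$-connection with constant $L$ is also a $\delta$-connection with constant $4L$.

\begin{lemma}\label{lem-exist}
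For small $\delta$ there is a $\delta$-connection with constant $O(1)$.
\end{lemma}

\begin{proof}
By (\ref{eq-atlas}) and McShane's extension formula, $G_{ij}=A_{ij}\circ f_j$, where $A_{ij}$ is defined on $\R^q$ and its entries have modulus of continuity $K\om$.
Mollifying $A_{ij}$ at scale $\delta$ changes it by $O(\eps)$ and makes its derivative $O(\eps/\delta)$.
Compose with $f_j$ and approximate in the $C^1$ norm by a smooth function.
We obtain smooth matrices $a_{ij}$ on $U_i\cap U_j$ with
$$
|a_{ij}-G_{ij}|+|da_{ij}|_\delta=O(\eps).
$$

We next correct them to a cocycle.
In this paragraph $O(\cdot)$ refers to the submultiplicative norm $\|u\|=\sup(|u|+|du|_\delta)$.
On overlaps we have $a_{ik}a_{kj}=a_{ij}+O(\eps)$ and $a_{ii}=1+O(\eps)$.
So the block matrix $a=(\phi_ia_{ij}\phi_j)_{i,j}$ satisfies $a=O(1)$ and $a^2-a=O(\eps)$ on $X$.
The power series
$$
p=\tfrac12+\bigl(a-\tfrac12\bigr)\bigl(1+4(a^2-a)\bigr)^{-1/2}
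$$
defines a smooth idempotent with $p=a+O(\eps)$.
Its trace is $q+O(\eps)$, so its image $E$ has rank $q$.
Over $U_j\cap X$ consider the block column $v_j=(\phi_ia_{ij})_i$ and the block row $w_j=(a_{ji}\phi_i)_i$.
Then $av_j=v_j+O(\eps)$ and $w_iv_j=a_{ij}+O(\eps)$.
Put $s_j=pv_j=v_j+O(\eps)$.
Since $w_js_j=1+O(\eps)$, this is a frame of $E$.
The transition functions are
$$
g_{ij}=(w_is_i)^{-1}w_is_j=a_{ij}+O(\eps).
$$

Thus $|g_{ij}-G_{ij}|+|dg_{ij}|_\delta=O(\eps)$.
Use the weights $\phi_i^2$ to average the connections for which $s_i$ is parallel, and the metrics for which $s_i$ is orthonormal.
This gives
$$
\theta_j=\sum_i\phi_i^2\,g_{ij}^{-1}dg_{ij},\qquad H_j=\sum_i\phi_i^2\,g_{ij}^{T}g_{ij}.
$$
Since $d(g^{-1}dg)=-g^{-1}dg\wedge g^{-1}dg$, only first derivatives of the $g_{ij}$ occur in $\Om_j=d\theta_j+\theta_j\wedge\theta_j$, and at least one occurs in every term.
All the required bounds follow.
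\end{proof}

\section{Approximate periods and statement of the main theorem}

Each $\delta$-connection defines a homomorphism $\lam$ by (\ref{eq-CW}).
It does not annihilate $\Ik$, and the error is measured by
$$
\kappa(\delta)=\om(\delta)^{q+1}\delta^{-q}.
$$
Constants may now depend also on $L$, on the chain $\sigma$ and on the element $z\in\Ak$.

\begin{lemma}\label{lem-ideal}
For a $\delta$-connection, $z\in\Ik$ and a smooth chain $\sigma$, we have $\int_\sigma\lam(z)=O(\kappa(\delta))$.
\end{lemma}

\begin{proof}
In the frame $s_i$ we have $2S=H_i^{-1}(dH_i-\theta_i^TH_i-H_i\theta_i)$ and $\Om^*=H_i^{-1}\Om_i^TH_i$.
Hence $|\lam(h_l)|_\delta=O(1)$ and $|\lam(c_l)|_\delta=O(\eps^l)$.
It follows that $|\lam(z)|_\delta=O(\eps^{q+1})$, and Lemma~\ref{lem-vol} applies.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $z\in\Ak$ satisfy $dz\in\Ik$, and let $\sigma$ be a smooth cycle in $X$.
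Let $\lam,\lam'$ come from two $\delta$-connections with constant $L$.
Then, for small $\delta$,
$$
\int_\sigma\lam(z)-\int_\sigma\lam'(z)=O(\kappa(\delta)).
$$
\end{lemma}

\begin{proof}
From $dg_{ij}=g_{ij}\theta_j-\theta_ig_{ij}$ we get $|dg_{ij}|_\delta=O(\eps)$, and likewise for $g'_{ij}$.
Let $T_i:E\to E'$ send $s_i$ to $s_i'$, and put $T=\sum\phi_i^2T_i$.
In the frames $s_j,s_j'$ the matrix of $T$ is
$$
t_j=1+\sum_i\phi_i^2\,(g'_{ji}g_{ij}-1).
$$
So $|t_j-1|+|dt_j|_\delta=O(\eps)$, and $T$ is an isomorphism for small $\delta$.
Use it to transport $\nabla'$ and $H'$ to $E$.
They satisfy the bounds of Definition~\ref{def-conn} in the frames $s_j$, with a constant $O(1)$.

On $X\times[0,1]$ take the connection $(1-\tau)\nabla+\tau\nabla'$ and the metric $(1-\tau)H+\tau H'$.
With $b=\nabla'-\nabla$, the curvature is
$$
(1-\tau)\Om+\tau\Om'-\tau(1-\tau)\,b\wedge b+d\tau\wedge b ,
$$
whose $\delta$-norm is $O(\eps)$.
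We have thus obtained a $\delta$-connection on $X\times[0,1]$; let $\tilde\lam$ be its homomorphism.
By Stokes' theorem the difference to be estimated is $\pm\int_{\sigma\times[0,1]}\tilde\lam(dz)$.
Now apply Lemma~\ref{lem-ideal}.
\end{proof}

\begin{theorem}\label{th-main}
Let $\om$ be a modulus with $\kappa(\delta)\to0$ as $\delta\to0$.

{\rm (a)} To each foliation $\Fk$ of codimension $q$ and class $C^{1,\om}$ one can assign a degree-preserving linear map
$$
\Delta_\Fk:H^*(WO_q)\to H^*(M;\R),
$$
which is natural under transverse $C^1$ maps and is the classical characteristic map when $\Fk$ is smooth.

{\rm (b)} Suppose that $\sum_l\kappa(2^{-l})<\infty$.
Let $z\in\Ak$ satisfy $dz\in\Ik$, let $\sigma$ be a smooth cycle in $X$, and let $\lam$ come from a $2^{-k}$-connection with constant $L$.
Then, for large $k$,
\begin{equation}\label{eq-rate}
\Bigl|\langle\Delta_\Fk[z],\sigma\rangle-\int_\sigma\lam(z)\Bigr|\le C\sum_{l\ge k}\kappa(2^{-l}).
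\end{equation}
Moreover, if $\Fk_n\to\Fk$ boundedly in $C^{1,\om}$ on a closed manifold, then $\Delta_{\Fk_n}\to\Delta_\Fk$.
\end{theorem}

For $\om(t)=t^\alpha$ we have $\kappa(\delta)=\delta^{(q+1)\alpha-q}$, which gives the following.

\begin{corollary}\label{cor-hoelder}
For $\alpha>q/(q+1)$, every class in $H^*(WO_q)$ extends to a characteristic class of $C^{1+\alpha}$ foliations, continuous under bounded convergence in $C^{1+\alpha}$.
\end{corollary}

\noindent{\bf Remarks.}
1. For $q=1$ and $\alpha>1/2$ the existence of an extension is due to Hurder and Katok \cite{HK}.
Other extensions in codimension one were studied by Ghys \cite{Ghys} and Tsuboi \cite{Ts3}.

2. For a flat bundle, the Godbillon--Vey number is computed by the Bott--Thurston cocycle \cite{Bott2}.
This is an integral $\int u_0\,du_1\wedge\cdots\wedge du_q$ over the fibre, in which the $u_l$ are logarithms of Jacobians.
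Z\"ust \cite{Zust} defined such integrals for H\"older functions whose exponents have sum greater than $q$.
So for this one class, and for flat bundles, the exponent $q/(q+1)$ can already be read off from his work.
Divergence of the cocycle does not, however, prevent its cohomology class from extending.
Indeed, part (a) needs no convergence.

3. Almost flat bundles go back to Connes, Gromov and Moscovici \cite{CGM}.
Comparing their curvature with the volume of cycles, and stretching a metric transversally to a foliation, are ideas found in Gromov's work on $K$-area \cite{Gromov}.
The additional step needed for secondary classes is the comparison of scales in Lemma~\ref{lem-compare}.

\section{Proof of Theorem~\ref{th-main}}

Fix a linear functional $\Lim$ on the space of all real sequences which equals the limit on convergent sequences.
It ignores any finite number of terms.

Let $dz\in\Ik$ and let $\sigma$ be a smooth cycle.
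Choose an atlas and a set $X$ containing $\sigma$.
Choose $2^{-k}$-connections with a constant independent of $k$, and let $\lam_k$ be their homomorphisms.
Define
\begin{equation}\label{eq-def}
\langle\Delta_\Fk[z],\sigma\rangle=\Lim_{k}\int_\sigma\lam_k(z).
\end{equation}
By Lemma~\ref{lem-compare}, another choice of connections changes the sequence by $o(1)$, so the value is the same.
A $\delta$-connection restricts to a smaller $X$, to a refinement of the atlas, and to a sub-atlas covering $\overline X$.
Passing to refinements of two atlases and to their union, we see that the value does not depend on the atlas or on $X$.
A change of Riemannian metric only changes the constant $L$.

The right-hand side of (\ref{eq-def}) is linear in $z$ and in $\sigma$.
It vanishes for $z\in\Ik$ by Lemma~\ref{lem-ideal}, and for $z\in d\Ak$ by Stokes' theorem.
If $\sigma=\partial\sigma'$, take $X\supset\sigma'$; then $\int_\sigma\lam_k(z)=\int_{\sigma'}\lam_k(dz)\to0$.
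Since $H^*(M;\R)$ is dual to smooth singular homology, $\Delta_\Fk$ is well defined.

Suppose that $\Fk$ is smooth.
Take smooth submersions, restricted to relatively compact subsets of their domains, and the normal bundle with a Bott connection and a metric.
The forms $\theta_i$ and $\Om_i$ lie in the ideal generated by the components of $df_i$, so their $\delta$-norms are $O(\delta)$.
By concavity $\delta\le\om(\delta)/\om(1)$.
So this one triple is a $\delta$-connection for all $\delta$, with a fixed constant, and (\ref{eq-def}) is the classical period.

Next let $\psi:M'\to M$ be a $C^1$ map transverse to $\Fk$, and let $\sigma'$ be a smooth cycle in $M'$.
Choose an atlas $(U_i,f_i)$ and a set $X$ containing $\psi(\sigma')$.
Cover $\sigma'$ by open sets $U_i'$, relatively compact in $\psi^{-1}(U_i\cap X)$.
Then $(U_i',f_i\circ\psi)$ is an atlas of $\psi^*\Fk$.
For each $\delta$ choose a smooth map $\psi_\delta$, homotopic to $\psi$, so close to $\psi$ in the $C^1$ topology that $\psi_\delta(U_i')\subset U_i\cap X$ and
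$$
|d(f_i\circ\psi_\delta)-d(f_i\circ\psi)|\le\delta,\qquad |G_{ij}\circ\psi_\delta-G_{ij}\circ\psi|\le\eps .
$$
Then $|d\psi_\delta(v)|_\delta\le C|v|_\delta$ with $C$ independent of $\delta$.
So $\psi_\delta$ pulls $\delta$-connections for $\Fk$ back to $\delta$-connections for $\psi^*\Fk$, with a uniform constant.
Fix a smooth map $\psi_0$ close to $\psi$.
We may take all the $\psi_\delta$ in a small $C^1$ neighbourhood of $\psi$.
Then $\psi_\delta\sigma'-\psi_0\sigma'$ bounds a chain in $X$, given by the geodesic homotopy, whose volume is bounded independently of $\delta$.
The constant in Lemma~\ref{lem-vol} depends on the chain only through its volume.
Hence, for $\delta=2^{-k}$,
$$
\int_{\sigma'}\psi_\delta^*\lam_k(z)=\int_{\psi_0\sigma'}\lam_k(z)+O(\kappa(\delta)).
$$
Applying $\Lim$ proves naturality, and part (a) follows.

For part (b), regard a $2^{-l-1}$-connection as a $2^{-l}$-connection.
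Lemma~\ref{lem-compare} gives
$$
\int_\sigma\lam_{l+1}(z)-\int_\sigma\lam_l(z)=O(\kappa(2^{-l})).
$$
So the sequence in (\ref{eq-def}) converges.
Summing over $l\ge k$, and comparing $\lam$ with $\lam_k$, we obtain (\ref{eq-rate}).

Finally, let $\Fk_n\to\Fk$ boundedly, and take $X=M$.
Fix a large $k$ and a $2^{-k}$-connection for $\Fk$, with the constant $L$ given by Lemma~\ref{lem-exist}.
For large $n$ it is a $2^{-k}$-connection for $\Fk_n$ with constant $2L$.
The constant in (\ref{eq-rate}) is the same for all these foliations, so
$$
\limsup_{n\to\infty}|\langle\Delta_{\Fk_n}[z]-\Delta_\Fk[z],\sigma\rangle|\le2C\sum_{l\ge k}\kappa(2^{-l}).
$$
Letting $k\to\infty$ finishes the proof. \qed

\section{The Godbillon--Vey class below the critical exponent}

From now on $q\ge2$ and $0<\alpha<q/(q+1)$.

\begin{theorem}\label{th-sharp}
No characteristic class of $C^{1+\alpha}$ foliations of codimension $q$ agrees with the Godbillon--Vey class on smooth foliations.
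Furthermore, some closed oriented $(2q+1)$-manifold carries a sequence of smooth foliations which converges boundedly in $C^{1+\alpha}$ and has unbounded Godbillon--Vey numbers.
\end{theorem}

\noindent{\bf Remarks.}
1. In particular, the Godbillon--Vey class does not come from the real cohomology of Haefliger's classifying space $B\Gamma_q^{1+\alpha}$.

2. Killing a homology class by infinite repetition is the method of Mather \cite{Mather} and Tsuboi \cite{Ts1}.
Nested families of permuted balls appear in \cite{BF}.
Lemma~\ref{lem-contract} below is a quantitative variant of enlargeability \cite{GL}, in which the target is the manifold itself.

\medskip

We first describe the base manifolds.
A {\em tube} in $\T^{q+1}=\R^{q+1}/\Z^{q+1}$ is a set $p^{-1}(D)=D\times\T^{q-1}$, where $p:\T^{q+1}\to\T^2$ is a coordinate projection and $D$ is a closed disc.
Take finitely many disjoint tubes and $g\ge1$, and replace each tube by $P_g\times\T^{q-1}$.
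We call the result a {\em torus with handles}.

A finite covering is {\em of graph type} if it is the pull-back of a covering of a wedge of circles.
Coverings are given the pulled-back metric and orientation.

\begin{lemma}\label{lem-example}
There are a torus with handles $B$ and a flat form $A_*$ on $B$ with $\gv(A_*)\ne0$.
\end{lemma}

\begin{lemma}\label{lem-contract}
Let $B$ be a torus with handles, with a Riemannian metric.
There is a constant $C$ such that, for arbitrarily large $n$, one can find a covering $B'\to B$ and a smooth map $\varphi:B'\to B$ with these properties.
The covering has degree at most $Cn^{q+1}$ and is a composition of $q+2$ coverings of graph type.
The map $\varphi$ has degree one, and $|d\varphi|\le C/n$.
\end{lemma}

We deduce the theorem from these lemmas and prove them afterwards.

\subsection{A self-similar foliation.}
Let $B$ be a closed oriented Riemannian $(q+1)$-manifold.
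For forms $A$ supported in the closed unit ball of $\R^q$, put
$$
\|A\|=\sup_{|v|=1}\ \sup_{y\ne y'}\frac{|D_yA(v)(y)-D_yA(v)(y')|}{|y-y'|^\alpha}.
$$
This norm controls the $C^{1+\alpha}$ norms of the fields $A(v)$.
Let $\Ek(B)$ be the completion of the set of flat forms supported in that ball.

Each $A\in\Ek(B)$ defines a $C^{1+\alpha}$ foliation $\Fk_A$ of $B\times S^q$.
Indeed, let flat forms $A_n$ tend to $A$.
By Gronwall's inequality, their holonomies along paths of bounded length converge uniformly in $C^1$ and are bounded in $C^{1+\alpha}$.
Over a ball in $B$, let $f_n(b,y)$ be the result of transporting $y$ from $b$ to the centre.
Since $d_bf_n=-D_yf_n\cdot A_n$, these submersions converge in $C^1$.
Their limits are related by holonomy maps of $A$, which are $C^{1+\alpha}$.
This also shows that $\Fk_{A_n}\to\Fk_A$ boundedly in $C^{1+\alpha}$.

If $w$ is a characteristic class extending the Godbillon--Vey class, write $w(A)=\langle w(\Fk_A),[B\times S^q]\rangle$.

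\begin{lemma}\label{lem-insert}
Let $\pi:B'\to B$ be a covering of graph type and degree $d$.
There is a map $\pi_!:\Ek(B')\to\Ek(B)$, taking smooth forms to smooth forms, such that
\begin{equation}\label{eq-lip}
\|\pi_!A-\pi_!A'\|\le 60\sqrt q\;d^{\alpha/q}\,\|A-A'\| .
\end{equation}
Every $w$ as above satisfies
\begin{equation}\label{eq-add}
w(\pi_!A)=w(A)+\gv(\pi_!0).
\end{equation}
For smooth $A$ the same identity holds with $\gv$ in place of $w$.
\end{lemma}

\begin{proof}
Put $r=d^{-1/q}/(30\sqrt q)$.
Choose $d$ points forming a connected subset of the grid $10r\{1,\ldots,\lceil d^{1/q}\rceil\}^q$.
Since $q\ge2$, two neighbours can be exchanged by a half-turn about their midpoint, and all mutual distances stay above $6r$ meanwhile.
Such exchanges generate all permutations.

Let $\pi$ be pulled back by a map $h$ from $B$ to a wedge of circles.
Over each circle choose a smooth motion of the $d$ points, composed of these exchanges and stationary near the vertex, which realizes the monodromy.
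We may assume that $h$ is smooth away from the preimage of the vertex.
We obtain a smooth map $c:B'\to\R^q$, such that the balls of radius $3r$ about the points $c(b')$, $b'\in\pi^{-1}(b)$, are disjoint and lie in the unit ball.

Let $\chi$ be a smooth function equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$.
For $v\in T_bB$, with lifts $v'\in T_{b'}B'$, define
$$
(\pi_!A)(v)(y)=\sum_{b'\in\pi^{-1}(b)}\Bigl[\chi\Bigl(\frac{y-c(b')}r\Bigr)\,dc(v')+r\,A(v')\Bigl(\frac{y-c(b')}r\Bigr)\Bigr].
$$
The form $\pi_!0$ is flat, because locally it is pulled back from an interval.
The embedding
$$
\iota:B'\times\{|y|<2\}\to B\times S^q,\qquad \iota(b',y)=(\pi(b'),\,c(b')+ry),
$$
carries the distribution of $A$ to that of $\pi_!A$.
Outside $\iota(B'\times\{|y|\le1\})$ we have $\pi_!A=\pi_!0$.
So $\pi_!A$ is flat when $A$ is.
Rescaling multiplies the H\"older constant of $D_yA$ by $r^{-\alpha}$, and adding terms supported in disjoint balls costs at most a factor $2$.
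This gives (\ref{eq-lip}), and shows that $\pi_!$ maps $\Ek(B')$ to $\Ek(B)$.

To prove (\ref{eq-add}), let $I_0$ and $I_1$ be $B'\times\{|y|<2\}$, foliated by $\Fk_0$ and by $\Fk_A$.
Let $O_0$ be the complement of $B'\times\{|y|\le1\}$ in $(B'\times S^q,\Fk_0)$.
Let $O_1$ be the complement of its image under $\iota$ in $(B\times S^q,\Fk_{\pi_!0})$.
All four contain the same foliated collar $N=B'\times\{1<|y|<2\}$.
The closed manifolds $Y_{ab}=I_a\cup_NO_b$, for $ab=00,10,01,11$, carry the foliations of $0$, $A$, $\pi_!0$ and $\pi_!A$ respectively.

Take disjoint open intervals $J_0,J_1\subset\R$.
Glue the four manifolds $I_a\times J_a$ and $O_b\times J_b$ to $N\times\R$ along the collar.
The result is a Hausdorff manifold $W$, foliated by pull-back from the first factors.
Embed $Y_{ab}$ in $W$ as the graph of a smooth function which vanishes near $|y|=3/2$, whose restriction to the inner side depends only on $a$, and whose restriction to the outer side depends only on $b$.
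These embeddings are transverse and induce the given foliations.
The four halves cancel in pairs, so $[Y_{00}]+[Y_{11}]=[Y_{10}]+[Y_{01}]$ in the homology of $W$.
Evaluate $w$ on this relation and use $\gv(0)=0$.
For smooth $A$, evaluate the Godbillon--Vey class instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Take $B$ and $A_*$ from Lemma~\ref{lem-example}.
After a homothety of $\R^q$, we have $A_*\in\Ek(B)$.
Take $B'$ and $\varphi$ from Lemma~\ref{lem-contract}.
Let $\Pi:\Ek(B')\to\Ek(B)$ be the composition of the $q+2$ maps given by Lemma~\ref{lem-insert}, and let $\tau:B\sqcup B\to B$ be the trivial double covering.
For $A_0\in\{0,A_*\}$ define
$$
\Rk:\Ek(B)\to\Ek(B),\qquad \Rk(A)=\tau_!\bigl(A_0\sqcup\Pi(\varphi^*A)\bigr).
$$
By (\ref{eq-lip}), the Lipschitz constant of $\Rk$ is at most $C'n^{(q+1)\alpha/q-1}$, with $C'$ independent of $n$.
The exponent is negative, so we can fix $n$ for which $\Rk$ is a contraction.
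Let $A_\infty$ be its fixed point.

Suppose that $w$ extends the Godbillon--Vey class.
The map $\varphi\times{\rm id}$ is transverse to $\Fk_A$ and has degree one, so $w(\varphi^*A)=w(A)$.
By (\ref{eq-add}),
\begin{equation}\label{eq-shift}
w(\Rk(A))=w(A)+\gv(A_0)+c_0,
\end{equation}
where $c_0$ is the sum of the numbers $\gv(\pi_!0)$ over the coverings used.
It does not depend on $A_0$, so we can choose $A_0$ with $\gv(A_0)+c_0\ne0$.
Then (\ref{eq-shift}) fails at $A=A_\infty$, a contradiction.

For smooth $A$, equation (\ref{eq-shift}) holds with $\gv$ in place of $w$.
So the smooth forms $\Rk^k(0)$, which converge to $A_\infty$, have Godbillon--Vey numbers $k(\gv(A_0)+c_0)$.
This proves the second assertion.
\end{proof}

\subsection{A smooth example.}
We prove Lemma~\ref{lem-example}.
As in the examples of Heitsch \cite{Heitsch} and Rasmussen \cite{Ras}, the Godbillon--Vey number will come from a flat $SL_2(\R)$-connection and radial flows commuting with it.
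The remaining work is to obtain compact support over a base of the required form.

Use coordinates $(\rho,\vartheta,u)$ on $\R^q=\R^2\times\R^{q-2}$, polar in the first factor.
Let $Z=\zeta(\rho)\partial_\rho$, where $\zeta$ is smooth, $\zeta(\rho)=\rho$ near $0$, and $\zeta(\rho)=0$ for $\rho\ge1$.
Put $\mu=\Div Z$, so that $\mu=2$ near $\rho=0$ and $\mu=0$ for $\rho\ge1$.
The linear vector field of $\xi\in\mathfrak{sl}_2(\R)$ has the form $\beta_\xi(\vartheta)\partial_\vartheta+\nu_\xi(\vartheta)\rho\partial_\rho$, with $\beta_\xi'+2\nu_\xi=0$.
Define
$$
\hat\xi=\beta_\xi\,\partial_\vartheta+\nu_\xi\,Z,\qquad\mbox{so that}\quad\Div\hat\xi=(\mu-2)\,\nu_\xi .
$$
These fields are smooth, satisfy the same bracket relations as the linear ones, and preserve the compact set $\Sigma=\{\rho\le1,\ |u|\le1\}$.

Choose a smooth map $s:\R^{q-2}\to\R^{q-1}$, supported in $|u|\le1$, with
\begin{equation}\label{eq-s}
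\int\det(s,\partial_1s,\ldots,\partial_{q-2}s)\,du\ne0 .
\end{equation}
For $q=2$ take $s=1$.
For $q\ge3$ take a map of degree one onto a round sphere through the origin; the integral is then $\pm(q-1)$ times the enclosed volume.
The fields $s_j(u)Z$ are supported in $\Sigma$, and they commute with each other and with every $\hat\xi$.

Let $(x,t_1,\ldots,t_{q-1})$ be coordinates on $\T^q$.
Let $\chi$ be a compactly supported radial function on $\R^q$ which equals $1$ for $|y|\le2$.
Put
$$
V=\sum_j s_j(u)Z\,dt_j,\qquad R=4\pi\chi\,\partial_\vartheta .
$$
Both $V$ and $R\,dx+V$ are flat forms on $\T^q$.
We join them in two ways by flat forms on copies of $Q_g\times\T^{q-1}$, which we call slabs.
We use one large $g$ for all of them.
Stacked cyclically, the slabs will form a torus with handles.

\medskip
\noindent{\em The first slab.}
Let $\mathfrak h$ be the Lie algebra of compactly supported fields which agree near $\Sigma$ with some $\hat\xi$.
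Let $\widetilde H$ be the group of isotopies generated by $\mathfrak h$, modulo homotopy with fixed endpoints.
The cut-off $\xi\mapsto\chi\hat\xi$ lifts paths in $SL_2(\R)$, and homotopies of paths, to such isotopies.
Hence there is an exact sequence
$$
\widetilde G(\R^q\setminus\Sigma)\to\widetilde H\to\widetilde{SL}_2(\R)\to1 .
$$
The two outer groups are perfect, so $\widetilde H$ is perfect.
As in Subsection~\ref{sec-fill}, the form $R\,dx$ has a filling $A_1$ with values in $\mathfrak h$.
Then $A_1+V$ is a flat form on $Q_g\times\T^{q-1}$ joining $V$ to $R\,dx+V$.

We compute its contribution to (\ref{eq-gv}).
Outside $\Sigma$ the form $\eta$ has no $dt_1$ component, so only $\Sigma$ contributes.
Near $\Sigma$ the form $A_1$ comes from a matrix of 1-forms
$$
a=\begin{pmatrix}a_1&a_2-a_0\\a_2+a_0&-a_1\end{pmatrix},\qquad da=a\wedge a .
$$
Thus $da_0=-2a_1\wedge a_2$.
Since $a_0$ is $0$ on one boundary circle and $4\pi\,dx$ on the other, $\int_{Q_g}a_1\wedge a_2=\pm2\pi$.
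On $\Sigma$ we have
$$
\eta=(\mu-2)(\cos2\vartheta\;a_1+\sin2\vartheta\;a_2)+\mu\sum_js_j\,dt_j .
$$
Let $F=((\mu-2)e,\ \mu s)\in\R^{q+1}$ be the vector of coefficients, where $e=(\cos2\vartheta,\sin2\vartheta)$.
Then $\eta\wedge(d_y\eta)^q$ is $\pm q!$ times the product of $a_1\wedge a_2\wedge dt_1\wedge\cdots\wedge dt_{q-1}$ and
$$
\det(F,\partial_\rho F,\partial_\vartheta F,\partial_1F,\ldots,\partial_{q-2}F)\,d\rho\,d\vartheta\,du .
$$
Since $F=\mu\,(e,s)-2(e,0)$ and $\partial_\rho F=\mu'\,(e,s)$, this determinant equals
$$
\pm4\,\mu'(\mu-2)\mu^{q-2}\det(s,\partial_1s,\ldots,\partial_{q-2}s),
$$
with a sign depending only on $q$.
Finally,
$$
\int_0^1\mu'(\mu-2)\mu^{q-2}\,d\rho=\int_0^2(2-\mu)\mu^{q-2}\,d\mu>0 .
$$
Together with (\ref{eq-s}), this shows that the first slab contributes a non-zero amount.
It remains to return from $R\,dx+V$ to $V$ through slabs which contribute nothing.

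\medskip
\noindent{\em The return for $q\ge3$.}
On the ball $|y|\le2$, the flow $\exp(xR)$ is a loop in $SO(q)$ making two full turns, and so it is contractible.
Choose a smooth homotopy $O(x,\tau)$ from the constant loop to this one, stationary near $\tau=0$ and $\tau=1$.
Multiply its generator in $\tau$ by $\chi$.
We get compactly supported diffeomorphisms $\tilde O(x,\tau)$, which preserve $|y|$ and equal $O(x,\tau)$ for $|y|\le2$.
Collapsing the handles, we regard them as a family over $Q_g$.

The change of fibre coordinate by $\tilde O(x,1)$ turns $R\,dx$ into a form which vanishes for $|y|\le2$.
By Theorem~\ref{th-perfect}, the latter has a filling $A_2$ supported in $|y|>3/2$.
This region is disjoint from $\Sigma$, so $A_2+V$ is flat.
Change the fibre coordinate back, using the whole family $\tilde O$.
Since $R$ commutes with the fields $s_jZ$, the resulting form joins $V$ to $R\,dx+V$.
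For $|y|<3/2$ its components along $Q_g$ are infinitesimal rotations, which have no divergence.
For $|y|>\sqrt2$ it has no $dt_1$ component.
So the integrand in (\ref{eq-gv}) vanishes on this slab.

\medskip
\noindent{\em The return for $q=2$.}
Now $V=Z\,dt_1$ is a form on the $t_1$-circle.
Let $A_3$ be a filling of $V$ supported in $|y|<2$.
Since $\exp R$ is the identity on that disc,
$$
R\,dx+(\exp xR)_*A_3
$$
is a well-defined flat form on $(\R/\Z)\times Q_g$.
It joins $R\,dx+V$ to $R\,dx$.
Next, $A_1$ alone joins $R\,dx$ to $0$, and $A_3$ alone joins $0$ to $V$.
Since $\Div R=0$, on each of these three slabs $\eta$ has no component along the circle factor.
So they contribute nothing, and Lemma~\ref{lem-example} is proved. \qed

\subsection{Contracting maps from coverings.}
We prove Lemma~\ref{lem-contract}.
Write $\T=\T^{q+1}$, and let $N_j=p_j^{-1}(D_j)$, $1\le j\le k$, be the tubes.
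Choose an interior point $o_j\in D_j$ of odd order in the group $\T^2$.
Inside $D_j$ choose $g$ disjoint closed discs.
In the interior of each of them mark two points which differ from $o_j$ by elements of order a power of $2$.
By the Chinese remainder theorem, there are arbitrarily large $n$ such that $nz=o_j$ for every $j$ and every marked point $z\in D_j$.
Fix such an $n$.

Let $P\subset P_g$ be the complement of an open collar of the boundary.
Choose smooth maps $P_g\to D_j$, equal to the identity near the boundary, which collapse $P$ to $o_j$ and send the collar homeomorphically onto $D_j\setminus\{o_j\}$.
They define a map $b:B\to\T$. Put
$$
B_n=\{(x,y)\in B\times\T:\ b(x)=ny\},\qquad \psi(x,y)=y .
$$
The projection $B_n\to B$ is a composition of $q+1$ cyclic coverings of degree $n$, each pulled back from a circle.
Also $|d\psi|\le C/n$.

Apply the same construction to the surface $(\T^2\setminus D_j)\cup P_g$.
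It gives a surface $S_j$ and a map $\psi_j:S_j\to\T^2$.
This map collapses one copy of $P$ over each point $z$ with $nz=o_j$, and is a homeomorphism elsewhere.
In particular, a copy of $P$ lies over each marked point.
The map $p_j\circ\psi$ factors as $B_n\to S_j\to\T^2$.

We define a map $S_j\to P$ as follows.
In the preimage of each of the $g$ small discs, collapse each copy of $P$ over an unmarked point, and collapse the preimage of the boundary circle to a point.
What remains is two copies of $P$ joined by an annulus.
Fold this surface onto $P$, sending the annulus to $\partial P$ and the collapsed boundary to a base point of $\partial P$.
Send the rest of $S_j$ to the base point.
Using the $j$-th map on $\psi^{-1}(N_j)$, we obtain
$$
h:B_n\to P\vee\cdots\vee P\qquad(k\ \mbox{copies}).
$$
The target is homotopy equivalent to a wedge of circles.
Take a covering of it with sheets $0,1_1,2_1,\ldots,1_k,2_k$, in which the $j$-th copy of $P$ permutes only $0,1_j,2_j$ and its boundary acts as a $3$-cycle.
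This is possible because $g\ge1$ and a $3$-cycle is a commutator of two transpositions.
Let $B'\to B_n$ be the pull-back by $h$.
Then $B'\to B$ has degree $(2k+1)n^{q+1}$ and is a composition of $q+2$ coverings of graph type.

Let $\Lambda\subset\T$ be the union of the subtori $p_j^{-1}(z)$ over all marked points $z$.
Outside $\psi^{-1}(\Lambda)$ the map $h$ factors through $\psi$, so there $B'$ is pulled back from a covering of $\T\setminus\Lambda$.
That covering is trivial outside the tubes.
Around a marked point of $D_j$ it permutes $0,1_j,2_j$ cyclically, in opposite senses for the two points of one small disc.
We choose the foldings so that these senses do not depend on $n$.
Then the completed branched covering $Y\to\T$ does not depend on $n$ either.

Over $\Lambda\cap N_j$ the three sheets $0,1_j,2_j$ come together in $Y$, so $\psi$ lifts to a continuous map $\tilde\psi:B'\to Y$.
It has degree one, because it is an orientation-preserving homeomorphism over a small generic ball.
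Give $Y$ the length metric pulled back from $\T$.
Then $\tilde\psi$ is $(C/n)$-Lipschitz.

It remains to identify $Y$.
A cyclic triple covering of $\T^2$ with $2g$ total branch points has genus $2g+1$.
Removing one sheet over $\T^2\setminus D_j$ leaves $P_{2g}$.
So the sheets $1_j$ and $2_j$, together with the part of sheet $0$ over $N_j$, form $P_{2g}\times\T^{q-1}$.
Hence $Y$ is the torus with handles built from the same tubes, with $2g$ in place of $g$.
Collapsing $g$ handles in each tube gives a map $Y\to B$ of degree one.
We may take it Lipschitz, with a constant independent of $n$.
Its composition with $\tilde\psi$ has degree one and Lipschitz constant $O(1/n)$.
A smooth approximation, with at most twice the Lipschitz constant, is the required map $\varphi$.
This proves Lemma~\ref{lem-contract} and completes the proof of Theorem~\ref{th-sharp}. \qed

\begin{thebibliography}{99}

\bibitem{Ban} A. Banyaga, {\em The structure of classical diffeomorphism groups}, Kluwer, 1997.

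\bibitem{Bott1} R. Bott, Lectures on characteristic classes and foliations, Lecture Notes in Math. 279, Springer, 1972, 1--94.

\bibitem{Bott2} R. Bott, On the characteristic classes of groups of diffeomorphisms, {\em Enseign. Math.} 23 (1977), 209--220.

\bibitem{BH} R. Bott and A. Haefliger, On characteristic classes of $\Gamma$-foliations, {\em Bull. Amer. Math. Soc.} 78 (1972), 1039--1044.

\bibitem{BF} R. Bowen and J. Franks, The periodic points of maps of the disk and the interval, {\em Topology} 15 (1976), 337--342.

\bibitem{CGM} A. Connes, M. Gromov and H. Moscovici, Conjecture de Novikov et fibr\'es presque plats, {\em C. R. Acad. Sci. Paris} 310 (1990), 273--277.

\bibitem{Ghys} \'E. Ghys, Sur l'invariance topologique de la classe de Godbillon--Vey, {\em Ann. Inst. Fourier} 37 (1987), no. 4, 59--76.

\bibitem{Gromov} M. Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures, in {\em Functional analysis on the eve of the 21st century}, Vol. II, Birkh\"auser, 1996, 1--213.

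\bibitem{GL} M. Gromov and H. B. Lawson, Spin and scalar curvature in the presence of a fundamental group I, {\em Ann. of Math.} 111 (1980), 209--230.

\bibitem{Heitsch} J. Heitsch, Independent variation of secondary classes, {\em Ann. of Math.} 108 (1978), 421--460.

\bibitem{Hurder} S. Hurder, Classifying foliations, arXiv:0804.1240.

\bibitem{HK} S. Hurder and A. Katok, Differentiability, rigidity and Godbillon--Vey classes for Anosov flows, {\em Publ. Math. IH\'ES} 72 (1990), 5--61.

\bibitem{Mather} J. Mather, The vanishing of the homology of certain groups of homeomorphisms, {\em Topology} 10 (1971), 297--298.

\bibitem{Ras} O. H. Rasmussen, Continuous variation of foliations in codimension two, {\em Topology} 19 (1980), 335--349.

\bibitem{Th} W. Thurston, Foliations and groups of diffeomorphisms, {\em Bull. Amer. Math. Soc.} 80 (1974), 304--307.

\bibitem{Ts1} T. Tsuboi, On the foliated products of class $C^1$, {\em Ann. of Math.} 130 (1989), 227--271.

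\bibitem{Ts2} T. Tsuboi, On the Hurder--Katok extension of the Godbillon--Vey invariant, {\em J. Fac. Sci. Univ. Tokyo Sect. IA} 37 (1990), 255--262.

\bibitem{Ts3} T. Tsuboi, Area functionals and Godbillon--Vey cocycles, {\em Ann. Inst. Fourier} 42 (1992), 421--447.

\bibitem{Zust} R. Z\"ust, Integration of H\"older forms and currents in snowflake spaces, {\em Calc. Var. Partial Differential Equations} 40 (2011), 99--124.

\end{thebibliography}

\end{document}
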